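\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The radii that detect irregularities of distribution]{The radii that detect irregularities of distribution on two-point homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

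\begin{abstract}
Let $\M$ be a compact two-point homogeneous space of dimension $d\ge2$, and let $D_r(x)$ be the discrepancy of $N$ weighted points with respect to the ball $B_r(x)$. We determine all finite sets of radii $\cR$ for which the sharp estimate
\[
\sum_{r\in\cR}\int_\M|D_r(x)|^2\,d\mu(x)\ge cN^{-1-\frac1d}
\]
holds for every distribution. The criterion is a congruence modulo $4$ on the integer relations between the radii and $\pi$. In particular, in every dimension the estimate fails for almost every single radius, and when $d\equiv1\pmod4$ it fails for every finite set of radii. We also improve the known lower bound for a general single radius.
\end{abstract}
\subjclass[2020]{11K38, 43A85}
\keywords{Irregularities of distribution, two-point homogeneous spaces, discrepancy, Gauss sums}
\maketitle

\section{Introduction}

A Riemannian manifold is two-point homogeneous when its isometries act transitively on the pairs of points at any given distance. By a theorem of Wang \cite{Wang}, the compact connected examples are the spheres, the real, complex and quaternionic projective spaces, and the octonionic projective plane. Throughout, $\M$ is one of these spaces and $d\ge2$ is its real dimension. Projective lines are counted as spheres. The distance $\rho$ is scaled to have diameter $\pi$, and the Riemannian measure $\mu$ to have mass $1$. For a projective space we let $d_0\in\{1,2,4,8\}$ be the real dimension of the underlying algebra.

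Given points $x_1,\dots,x_N\in\M$ and positive weights $a_1,\dots,a_N$ with sum $1$, the discrepancy of the open ball $B_r(x)$ is
\[
D_r(x)=\sum_{j=1}^Na_j\mathbf 1_{B_r(x)}(x_j)-\mu(B_r(x)).
\]
We write $\|\cdot\|$ for $L^2$ norms. Beck \cite{Beck} for spheres, and Skriganov \cite{Skr} in general, proved for equal weights that the average of $\|D_r\|^2$ over all radii is at least $cN^{-1-1/d}$. This order cannot be improved \cite{BCCGT}. We ask for which finite sets $\cR\subset(0,\pi)$ there is $c>0$ such that
\begin{equation}\label{sharp}
\sum_{r\in\cR}\|D_r\|^2\ge cN^{-1-\frac1d}
\end{equation}
for all $N$ and all choices of points and weights.

Several sufficient conditions are known. Following the work of Montgomery on the torus \cite{Mon}, Brandolini, Gariboldi and Gigante \cite[Theorem 1]{BGG} proved \eqref{sharp} for $\cR=\{r,2r\}$ when $d\not\equiv1\pmod4$. Bilyk, Mastrianni and Steinerberger \cite{BMS} proved it on spheres for a single radius, provided that it is a suitable rational multiple of $\pi$. Brandolini, Gariboldi, Gigante and Monguzzi \cite{BGGM} extended this to all $\M$. None of these results applies when $d\equiv1\pmod4$. In that case \cite{BGGM} obtains \eqref{sharp} up to a logarithmic factor, using a number of radii that grows with $N$. In \cite{BMS} it is asked which other single radii work, with the suggestion that there may be many more, and $S^5$ is named as the first open case.

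Our main result settles these questions for the $L^2$ discrepancy.

\begin{definition}
A finite set $\cR\subset(0,\pi)$ is \emph{admissible} if there are integers $p$ and $k_r$, $r\in\cR$, such that
\begin{align*}
\sum_r k_rr&=p\pi,&(d-1)\sum_r k_r&\not\equiv(d+d_0-2)p\pmod4&&\text{if $\M$ is projective},\\
\sum_r k_rr&=\frac{p\pi}2,&(d-1)\sum_r k_r&\not\equiv(d-1)p\pmod4&&\text{if $\M=S^d$}.
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Let $\cR\subset(0,\pi)$ be finite.
\begin{itemize}
\item[(i)] If $\cR$ is admissible, then \eqref{sharp} holds.
\item[(ii)] If $\cR$ is not admissible, then for every $N$ there are $N$ points, with equal weights $1/N$, such that
\[
\sum_{r\in\cR}\|D_r\|^2=o\big(N^{-1-\frac1d}\big)\qquad\text{as }N\to\infty.
\]
\end{itemize}
\end{theorem}

The following special cases are read off from the definition. For (ii), recall that only spheres and real projective spaces have odd dimension.

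\begin{corollary}
\begin{itemize}
\item[(i)] On a projective space, \eqref{sharp} holds for $\cR=\{r\}$ if and only if $r/\pi$ is a fraction $p/q$ in lowest terms with $(d-1)q\not\equiv(d+d_0-2)p\pmod4$. On $S^d$, it holds if and only if $1-2r/\pi$ is a fraction $p/q$ in lowest terms with $(d-1)p\not\equiv0\pmod4$.
\item[(ii)] If $d\equiv1\pmod4$, then \eqref{sharp} fails for every finite $\cR$. For any $0<r<\pi/2$, it holds for $\cR=\{r,2r\}$ if and only if $d\not\equiv1\pmod4$.
\end{itemize}
\end{corollary}

Thus the hypothesis on $d$ in \cite[Theorem 1]{BGG} is necessary, and so is the condition on the radius in \cite{BGGM} for projective spaces. On spheres there are good radii beyond those of \cite{BMS,BGGM}, such as $\pi/6$ on $S^2$ and $\pi/4$ on $S^3$. On the other hand, \eqref{sharp} fails on $S^2$ for $r=\pi/10$, and it fails in every dimension for a single radius with $r/\pi$ irrational.

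Two further results concern the size of the failure. In \cite[Theorem 2]{BGG} it is shown that $\|D_r\|^2\ge cN^{-1-3/d-\varepsilon}$ for almost every $r$. We improve both the exponent and the set of radii.

\begin{theorem}\label{lower}
Suppose that $r\in(0,\pi)$ is not of the form $p\pi/q$ with $1\le q\le12$. There is $c>0$ such that, for all points and weights,
\[
\|D_r\|^2\ge\begin{cases}cN^{-1-\frac2{d+1}}&\text{if }d\not\equiv1\pmod8,\\ cN^{-1-\frac2{d-1}}&\text{if }d\equiv1\pmod8.\end{cases}
\]
\end{theorem}

On the torus, a slight gain in dimensions $d\equiv1\pmod4$ is known from the work of Parnovski and Sobolev \cite{PS} on lattice points. In our setting even a power of $N$ can be gained: the fraction $(d+2)/(d^2+2d-2)$ below exceeds $1/d$.

\begin{theorem}\label{power}
Let $d\equiv1\pmod4$, let $\cR\subset(0,\pi)$ be a finite set of rational multiples of $\pi$, and let $\varepsilon>0$. There is $C$ such that for every $N$ there are $N$ points, with equal weights, for which
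\[
\sum_{r\in\cR}\|D_r\|^2\le CN^{-1-\frac{d+2}{d^2+2d-2}+\varepsilon}.
\]
\end{theorem}

We do not determine the exact order of the smallest discrepancy for non-admissible radii, and we prove nothing new about upper bounds in the supremum norm.

Part (i) of Theorem \ref{main} follows the method of \cite{Mon,BGG,BGGM}, with the added remark that on spheres the odd degrees can be discarded. The substance is part (ii). There we build a probability density that is concentrated on thin layers, and whose spectrum lies essentially where the Fourier coefficients of the balls are small. The spectral condition forces a phase shift between layers at distance $2r$, which seems to conflict with positivity. We cancel this shift by means of the signs of quadratic Gauss sums, through the fractional Talbot effect of optics \cite{BK}. The points are then obtained by stratified sampling, as in \cite{BCCGT}.

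Section \ref{s2} contains the background and reduces spheres to projective spaces. The lower bounds are proved in Section \ref{s3}, part (ii) of Theorem \ref{main} in Section \ref{s4}, and Theorem \ref{power} in Section \ref{s5}. Positive constants $c,C$ may change from line to line. They never depend on $N$, on the points or on the weights.

\section{Two-point homogeneous spaces}\label{s2}

For a probability measure $\sigma$ put $D^\sigma_r(x)=\sigma(B_r(x))-\mu(B_r(x))$. We identify a density with the corresponding measure.

\begin{lemma}\label{sphere}
For $r\ne\pi/2$ let $r'=2\min(r,\pi-r)$, and let $\cR'=\{r':r\in\cR,\ r\ne\pi/2\}$. Then $\cR$ is admissible for $S^d$ if and only if $\cR'$ is admissible for $P^d(\R)$. If $\sigma'$ is the image in $P^d(\R)$ of a probability measure $\sigma$ on $S^d$, then $\|D^{\sigma'}_{r'}\|\le2\|D^\sigma_r\|$. If $\sigma$ is even, then equality holds and $\|D^\sigma_{\pi/2}\|=0$.
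\end{lemma}

\begin{proof}
Since $1-r'/\pi=|1-2r/\pi|$, both admissibility conditions say that the group generated by the numbers $1-2r/\pi$ contains an integer $l$ with $4\nmid(d-1)l$. For $r<\pi/2$, the preimage of a ball of radius $2r$ is a disjoint union $B_r(x)\cup B_r(-x)$. Hence $D^{\sigma'}_{2r}$ lifts to $D^\sigma_r(x)+D^\sigma_r(-x)$. The rest follows from $D^\sigma_{\pi-r}(x)=-D^\sigma_r(-x)$, valid almost everywhere.
\end{proof}

\emph{From now on $\M$ is projective, unless stated otherwise.} The facts in the next paragraphs can be found in \cite[Lemmas 4, 6, 7, 9, 10]{BGG}, \cite{BGGM} and \cite[(4.3.3) and Theorem 8.21.8]{Sz}. Set
\[
\gamma=\frac{d+d_0-2}4,\qquad\kappa=\frac{(d-1)\pi}4,\qquad M=m+\gamma.
\]
Fix $o\in\M$, and let $\Sigma$ be the unit sphere of $T_o\M$, with normalized measure $d\omega$. In the polar coordinates $x=\exp_o(\theta\omega)$, $0<\theta<\pi$, we have $d\mu=A(\theta)\,d\theta\,d\omega$, where $A(\theta)$ is a constant multiple of $\sin^{d-1}(\theta/2)\cos^{d_0-1}(\theta/2)$.

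The eigenspace $\cH_m$ of $-\Delta$ has eigenvalue $m(m+2\gamma)$ and dimension $d_m=cm^{d-1}(1+O(1/m))$. Its reproducing kernel is $Z^m(x,y)=d_m\varphi_m(\rho(x,y))$. Here $\varphi_m(t)$ is the Jacobi polynomial $P_m^{d/2-1,\,d_0/2-1}(\cos t)$, normalized by $\varphi_m(0)=1$, and $|\varphi_m|\le1$. Uniformly on compact subsets of $(0,\pi)$,
\begin{equation}\label{asy}
d_m^{1/2}\varphi_m(t)=\sqrt{2/\pi}\,A(t)^{-1/2}\cos(Mt-\kappa)+O(1/m).
\end{equation}
Averaging over geodesic spheres of radius $t$ acts on $\cH_m$ as multiplication by $\varphi_m(t)$. Hence the operator $\mathcal B_ru(x)=\int_{B_r(x)}u\,d\mu$ acts on $\cH_m$ as multiplication by $\beta_r(m)=\int_0^r\varphi_mA\,dt$. For $0<r<\pi$ and $m\ge1$,
\begin{equation}\label{ball}
\beta_r(m)=c(r)m^{-\frac{d+1}2}\big(\sin(Mr-\kappa)+O(1/m)\big),\qquad c(r)>0.
\end{equation}
With $E_m=\sum_{j,k}a_ja_kZ^m(x_j,x_k)$ we have $E_0=1$, $0\le E_m\le d_m$ and
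\begin{equation}\label{pars}
\|D_r\|^2=\sum_{m\ge1}\beta_r(m)^2E_m.
\end{equation}

For $0<\theta<\pi$, let $H(\theta,\omega;\xi)$ be the quadratic form in $\xi\in T_o\M$ defined by
\begin{equation}\label{taylor}
\rho(\exp_o\theta\omega,\exp_o\xi)=\theta-\omega\cdot\xi+\tfrac12H(\theta,\omega;\xi)+O(|\xi|^3).
\end{equation}
The error is locally uniform in $\theta$. Extend $H$ by $H(-\theta,-\omega;\xi)=-H(\theta,\omega;\xi)$. Fix $\omega_0\in\Sigma$. The curvature operator along the geodesic in the direction $\pm\omega_0$ is parallel and has the eigenvalue $1/4$ with multiplicity $d-d_0\ge1$ (see \cite[Chapter 3]{Besse}). Let $\xi_0$ be a corresponding unit eigenvector. The Jacobi fields in this direction are sinusoids of frequency $1/2$, so
\begin{equation}\label{cot}
H(\theta,\omega_0;\xi_0)=\tfrac12\cot(\theta/2),\qquad0<|\theta|<\pi.
\end{equation}

Finally, let $\Gamma\subset\R$ be the group generated by $2\pi$ and the numbers $2r$, $r\in\cR$. By definition, $\cR$ is \emph{not} admissible exactly when there is a character $\chi:\Gamma\to\{\pm1,\pm i\}$ with
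\begin{equation}\label{char}
\chi(2\pi)=e^{2\pi i\gamma}=i^{d+d_0-2},\qquad\chi(2r)=e^{2i\kappa}=i^{d-1}\quad(r\in\cR).
\end{equation}

\section{Estimates from below}\label{s3}

By Lemma \ref{sphere} it suffices to treat projective spaces. We use the Cassels--Montgomery inequality \cite{Mon,BGG2} in the following form, whose usual proof we recall.

\begin{lemma}\label{CM}
For every integer $X\ge1$ there is a kernel $\mathcal K=\sum_{m\le X}\varkappa_mZ^m\ge0$ with $0\le\varkappa_m\le\varkappa_0=1$ and $\sum_{m\le X}\varkappa_mE_m\ge cX^d/N$.
\end{lemma}

\begin{proof}
Take $\mathcal K=(\sum_{m\le X/2}Z^m)^2/\sum_{m\le X/2}d_m$, a polynomial of degree at most $X$ in $\cos\rho$. It is positive definite by Schur's product theorem, so $\varkappa_m\ge0$. It is nonnegative with mean $1$, so $\varkappa_m\le\varkappa_0=1$. Finally,
\[
\sum_{j,k} a_ja_k\mathcal K(x_j,x_k)\ge\mathcal K(o,o)\sum_j a_j^2\ge cX^d/N.\qedhere
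\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
With $p$ and $k_r$ as in the definition,
\[
\prod_re^{2ik_r(Mr-\kappa)}=i^{(d+d_0-2)p-(d-1)\sum k_r}\in\{-1,\pm i\}.
\]
Hence $2\sum_r|k_r||\sin(Mr-\kappa)|\ge\sqrt2$ for all $m$. By \eqref{ball}, $\sum_r\beta_r(m)^2\ge cm^{-d-1}$ for $m\ge m_0$. Then \eqref{pars} and Lemma \ref{CM} give
\[
\sum_r\|D_r\|^2\ge cX^{-d-1}(X^d/N-C).
\]
Take $X=\lceil C'N^{1/d}\rceil$ with $C'$ large.
\end{proof}

The next proof also uses the positivity of spherical means, in the spirit of linear programming bounds for designs.

\begin{proof}[Proof of Theorem \ref{lower}]
After the reduction of Lemma \ref{sphere}, $r$ is not of the form $p\pi/q$ with $q\le6$. By Theorem \ref{main}(i) we may assume that $\{r\}$ is not admissible, so that $\chi$ exists. Either $\Gamma$ is dense, and then $\chi$ takes all its values on $\Gamma\cap(0,\pi)$, or $\Gamma$ is cyclic and $(0,\pi)$ contains the first three multiples of its positive generator. We fix $t\in\Gamma\cap(0,\pi)$ so that $z=\chi(t)e^{-i\kappa}$ satisfies one of the following:
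\begin{itemize}
\item[(a)] $\operatorname{Re}z<0$, if $d$ is even or $d\equiv5\pmod8$;
\item[(b)] $z=\pm i$, if $d\equiv3\pmod4$;
\item[(c)] $z=1$, if $d\equiv1\pmod8$.
\end{itemize}
For odd $d$ any $t$ will do, since $\chi(2\pi)=\chi(2r)=i^{d-1}$. For even $d$, $\chi$ takes the values $i,-1,-i$ on $\Gamma\cap(0,\pi)$, and $e^{-i\kappa}$ is a primitive eighth root of unity, so (a) can be achieved.

Put $b_m=m^{(d+1)/2}|\beta_r(m)|$. By \eqref{ball}, $e^{2iMr}=\chi(2r)+O(b_m+1/m)$, while $e^{2\pi iM}=\chi(2\pi)$. Therefore
\begin{equation}\label{phase}
e^{i(Mt-\kappa)}=z+O(b_m+1/m).
\end{equation}
Let $G(s)=\sum_{m\le X}\varkappa_mE_m\varphi_m(s)$. This is a convex combination of spherical means of $\mathcal K$, so $G\ge0$, and $\int_0^\pi GA\,ds=1$. For $1\le m\le X$ put $W_m=\varkappa_mE_mm^{-(d-1)/2}$, and let $\mathcal D=X^{(d+3)/2}\|D_r\|^2$. By \eqref{pars},
\begin{equation}\label{defect}
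\sum W_mb_m^2\le\sum W_mb_m^2X/m\le\mathcal D.
\end{equation}
By Lemma \ref{CM}, $\sum W_m\ge cX^{(d+1)/2}/N-1$. If $d\ge3$, the same bound holds for $\sum W_mm/X$. Below, the terms with $m<m_0$ contribute $O(1)$.

In case (a), \eqref{asy} and \eqref{phase} give $m^{(d-1)/2}\varphi_m(t)\le-c+Cb_m^2$ for $m\ge m_0$. So $G(t)\ge0$ yields $\sum W_m\le C+C\mathcal D$.

In case (b), \eqref{ball} and \eqref{phase} give $(\operatorname{Im}z)\,m^{(d+1)/2}\beta_t(m)\ge c-Cb_m^2$ for $m\ge m_0$. Since $\sum_{m\le X}\varkappa_mE_m\beta_t(m)=\int_0^tGA\,ds\in[0,1]$, we get $\sum W_m/m\le C+C\mathcal D$. Now take $s=\pm c'/X$, with $c'$ small and the sign chosen so that $\operatorname{Re}(ze^{iMs})\le-cm/X$ for $1\le m\le X$. Then
\[
0\le G(t+s)\le1-c\sum W_m\frac mX+C\sum W_m\Big(b_m+\frac1m\Big).
\]
Using $Cb_m\le\frac c2m/X+C'b_m^2X/m$ and \eqref{defect}, we obtain $\sum W_mm/X\le C+C\mathcal D$.

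In both cases $X^{(d+1)/2}/N\le C+C\mathcal D$. Taking $X=\lceil C'N^{2/(d+1)}\rceil$ with $C'$ large gives $\|D_r\|^2\ge c/(XN)$, as required.

In case (c), the computation of case (a) gives $G(t)\ge c\sum W_m-C-C\mathcal D$. Here $A(s)=c\sin^{d-1}(s/2)$ with $d-1$ even. So $GA$ is a nonnegative trigonometric polynomial of degree at most $X+d$, with integral $2$ over a period. Hence $G(t)\le CX$ and $X^{(d+1)/2}/N\le CX+C\mathcal D$. Take $X=\lceil C'N^{2/(d-1)}\rceil$.
\end{proof}

\section{Distributions with small discrepancy}\label{s4}

We first show that a density concentrated on a small set can be discretized at a small cost. The next two lemmas hold on spheres too.

\begin{lemma}\label{sample}
Let $\sigma=N^{-1}\sum_{j=1}^N\sigma_j$, where $\sigma_j$ is a probability measure carried by a set of diameter at most $\delta_j$. There are $N$ points, with equal weights, such that
\[
\sum_{r\in\cR}\|D_r\|^2\le\sum_{r\in\cR}\|D_r^\sigma\|^2+CN^{-2}\sum_j\delta_j.
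\]
\end{lemma}

\begin{proof}
Choose the $x_j$ independently, with laws $\sigma_j$. Then $D_r(x)$ has mean $D_r^\sigma(x)$, and the integral over $x$ of its variance is
\[
\frac1{2N^2}\sum_j\iint\mu\big(B_r(y)\triangle B_r(y')\big)\,d\sigma_j(y)\,d\sigma_j(y')\le\frac C{N^2}\sum_j\delta_j.\qedhere
\]
\end{proof}

Such decompositions can be found greedily. Suppose that a measure of mass $N'/N$, with $N'$ an integer, is carried by a set which for each $j\le N'$ can be covered by $j$ balls of radius $\ell_j$. When the mass $j/N$ remains, one of these $j$ balls has mass at least $1/N$, and we remove exactly this amount from it. This gives $N'$ pieces of mass $1/N$ with
\begin{equation}\label{greedy}
\sum_j\delta_j\le2\sum_{j\le N'}\ell_j.
\end{equation}

\begin{lemma}\label{sparse}
Let $0<\eta\le1/2$, and let $\sigma$ be a smooth probability density with $\int\sqrt\sigma\,d\mu\le\eta^2$ and $|\nabla\sigma|\le N^{1/d}$. Then $\sigma$ has a decomposition as in Lemma \ref{sample} with $\sum\delta_j\le C\eta^{1/d}N^{1-1/d}$, where $C$ depends only on $\M$.
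\end{lemma}

\begin{proof}
Let $\ell=(\eta/N)^{1/d}$ and $\Omega=\{\sigma\ge\eta^{-2}\}$. The mass outside $\Omega$ is at most $\eta^{-1}\int\sqrt\sigma\le\eta$. On a ball of radius $\ell$ centered in $\Omega$ we have $\sigma\ge\eta^{-2}/2$. So a $2\ell$-separated subset of $\Omega$ has at most $C\eta^2\ell^{-d}=C\eta N$ points, and $\Omega$ splits into at most $C\eta N$ sets of diameter at most $4\ell$. Remove from each of them as many pieces of mass $1/N$ as possible. The total mass left is $N'/N$ with $N'\le C\eta N$, and we apply \eqref{greedy} to it with $\ell_j=Cj^{-1/d}$. Altogether $\sum\delta_j\le4\ell N+C(\eta N)^{1-1/d}$, which suffices since $d\ge2$.
\end{proof}

For the rest of this section $\cR$ is not admissible and $\chi$ is as in \eqref{char}. For every $\varepsilon>0$, the integers $n$ with $\max_r|e^{inr}-1|<\varepsilon$ have bounded gaps. Hence there is an increasing sequence $\mathcal N$ of integers, with ratios of consecutive terms tending to $1$, along which $e^{inr}\to1$ for all $r\in\cR$. All limits are taken as $n\to\infty$ in $\mathcal N$. The symbols $o(\cdot)$ and $O(\cdot)$ may depend on every parameter other than $n$.

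Let $\cS_r$ be the operator that multiplies $\cH_m$ by $\sin(Mr-\kappa)$. It has norm at most $1$, preserves real functions and commutes with isometries.

We call a smooth function $G$, depending on $n$, \emph{slow} if $\|\nabla^jG\|_\infty=O(n^{j/2})$ for every $j\ge0$. A \emph{wave} is a function $Ge^{\pm ikn\rho(\cdot,y)}$, where $k\ge1$ is a fixed integer, $G$ is slow, and $\rho(\cdot,y)$ stays in a fixed compact subset of $(0,\pi)$ on the support of $G$. The point $y$ may depend on $n$.

\begin{lemma}\label{wave}
If $U$ is a sum of boundedly many waves, then $\int U\,d\mu=O(n^{-j})$ for every $j$, and
\[
\|\mathcal B_rU\|\le Cn^{-\frac{d+1}2}\big(\|\cS_rU\|+o(1)\big),
\]
where $C$ depends only on $\M$ and $r$.
\end{lemma}

\begin{proof}
Since $|\nabla\rho|=1$, the operator $\Delta+k^2n^2$ maps a wave with parameter $k$ to $n^{3/2}$ times another such wave. On $\cH_m$ with $m\le n/2$, this operator is multiplication by a number larger than $n^2/2$, for large $n$. Iterating, the projection of $U$ onto $\bigoplus_{m\le n/2}\cH_m$ has norm $O(n^{-j})$ for every $j$. For $m>n/2$ use \eqref{ball} and $\|U\|=O(1)$.
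\end{proof}

We now describe how $\cS_r$ acts on waves that carry a transversal modulation. For $G\in L^2((-\pi,\pi)\times\Sigma)$ define
\[
TG(\exp_o\theta\omega)=A(\theta)^{-1/2}\big(G(\theta,\omega)+e^{2i\kappa}G(-\theta,-\omega)\big),\qquad0<\theta<\pi.
\]
Then $\|TG\|\le\sqrt2\|G\|$. Let $f$ be a smooth $1$-periodic function, and put
\[
\cT(s,\tau)=\sum_{j\in\Z}\widehat f(j)e^{2\pi i(js+j^2\tau)}.
\]
Given $\psi\in L^2(\Sigma)$, a nonzero $\xi\in T_o\M$ and an integer $k\ge1$, define for $w\in L^2(-\pi,\pi)$
\[
\cW_kw=T\Big[w(\theta)\psi(\omega)e^{ikn\theta}\,\cT\Big(s,\frac{H(\theta,\omega;\xi)}{4\pi k}\Big)\Big],\qquad s=-\frac{\sqrt n\,\omega\cdot\xi}{2\pi}.
\]
We extend $w$ to $\R$ by the rule $w(\theta+2\pi)=e^{2\pi i\gamma}w(\theta)$. Norms of $w$ and $f$ are taken over one period.

\begin{lemma}\label{packet}
For every $r\in\cR$,
\[
\limsup\|\cS_r\cW_kw\|\le2^{-1/2}\,\|w(\cdot+2r)-e^{2i\kappa}w\|\,\|\psi\|\,\|f\|.
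\]
\end{lemma}

\begin{proof}
Since $d\ge2$, the distribution of $\omega\cdot\xi$ is absolutely continuous. Expanding $|\cT|^2$ and applying the Riemann--Lebesgue lemma to the off-diagonal terms gives
\begin{equation}\label{Wbound}
\limsup\|\cW_kw\|\le\sqrt2\,\|w\|\|\psi\|\|f\|.
\end{equation}

Fix $p\in\Z$, and let $\mathbf e_p(\theta)=e^{i(p+\gamma)\theta}$ and $m=kn+p$. We claim that the distance from $\cW_k\mathbf e_p$ to $\cH_m$ tends to $0$. The series for $\cT$ converges absolutely. The functions $e^{-i\omega\cdot\xi'}$, $\xi'\in T_o\M$, span a dense subspace of $L^2(\Sigma)$ by the Stone--Weierstrass theorem. So it is enough to prove the claim for $Te^{i\Psi}$, where $j$ and $\xi'$ are fixed and
\[
\Psi=M\theta-\sqrt n\,\omega\cdot j\xi-\omega\cdot\xi'+\frac{H(\theta,\omega;j\xi)}{2k}.
\]
As $\Psi(-\theta,-\omega)=-\Psi(\theta,\omega)$, we have $Te^{i\Psi}=2e^{i\kappa}A(\theta)^{-1/2}\cos(\Psi-\kappa)$. Let
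\[
y=\exp_o\Big(\frac{j\xi}{k\sqrt n}+\frac{\xi'}{kn}\Big),\qquad\Phi=\sqrt{2\pi}\,e^{i\kappa}d_m^{1/2}\varphi_m(\rho(\cdot,y))\in\cH_m.
\]
Fix a small $\varepsilon>0$. By \eqref{taylor}, $M\rho(\exp_o\theta\omega,y)=\Psi+O(n^{-1/2})$ for $\varepsilon\le\theta\le\pi-\varepsilon$. By \eqref{asy}, $Te^{i\Psi}-\Phi\to0$ uniformly in this region. Outside it, the integral of $|Te^{i\Psi}|^2$ is at most $8\varepsilon$, and that of $|\Phi|^2$ is at most $8\varepsilon+o(1)$. Indeed, $\|\Phi\|^2=2\pi$, and by \eqref{asy} the set where $2\varepsilon\le\rho(\cdot,y)\le\pi-2\varepsilon$ contributes $2\pi-8\varepsilon+o(1)$. The claim follows.

The $\mathbf e_p$ form an orthogonal basis of $L^2(-\pi,\pi)$. Let $\widetilde\cS_r$ multiply $\mathbf e_p$ by $\sin((p+\gamma)r-\kappa)$. Since $e^{iknr}\to1$, the claim shows that $\|\cS_r\cW_kw-\cW_k\widetilde\cS_rw\|\to0$ when $w=\mathbf e_p$. By linearity and \eqref{Wbound}, this holds for every $w$. By Parseval's identity, $2\|\widetilde\cS_rw\|=\|w(\cdot+2r)-e^{2i\kappa}w\|$, and another use of \eqref{Wbound} ends the proof.
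\end{proof}

The next lemma is a form of the fractional Talbot effect \cite{BK}. The point is that the prescribed factor $z$ is the same for all $k\le K$.

\begin{lemma}\label{talbot}
Let $K\ge2$ be an integer and let $z\in\{\pm1,\pm i\}$. For every sufficiently large $Y$ there are a prime $Q\in[Y,2Y]$ and real numbers $\tau,\phi_0,\dots,\phi_{Q-1}$ such that, for every $f$ and $1\le k\le K$,
\[
\cT(s,\tau/k)=zQ^{-1/2}\sum_{l=0}^{Q-1}e^{ik\phi_l}f(s-l/Q).
\]
\end{lemma}

\begin{proof}
By the prime number theorem in arithmetic progressions, we can take $Q\equiv1\pmod{8K!}$ if $z=\pm1$, and $Q\equiv-1\pmod{8K!}$ if $z=\pm i$. Put $\epsilon_Q=1$ in the first case and $\epsilon_Q=i$ in the second. By quadratic reciprocity, every prime up to $K$ is a square modulo $Q$.

For $Q\nmid b$, finite Fourier inversion and the evaluation of the quadratic Gauss sum give
\[
e^{2\pi ibj^2/Q}=\epsilon_Q\Big(\frac bQ\Big)Q^{-1/2}\sum_{l=0}^{Q-1}e^{-2\pi i\,\overline{4b}\,l^2/Q}e^{-2\pi ijl/Q},
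\]
where the bar denotes the inverse modulo $Q$. Choose $b_0$ with $\epsilon_Q(\frac{b_0}Q)=z$, put $\tau=K!\,b_0/Q$, and apply the identity with $b=(K!/k)b_0$. Then $(\frac bQ)=(\frac{b_0}Q)$ and $\overline{4b}\equiv k\,\overline{4K!b_0}$. So the lemma holds with $\phi_l=-2\pi\,\overline{4K!b_0}\,l^2/Q$.
\end{proof}

Let $F(\theta)=\sum_{|k|\le K}(1-\frac{|k|}{K+1})e^{ik\theta}$ be the Fej\'er kernel. It is even and satisfies
\[
0\le F\le K+1,\qquad|F'|\le K^2,\qquad\int_0^{2\pi}\sqrt F\,d\theta\le CK^{-1/2}\log K.
\]
We can now construct the basic building block.

\begin{proposition}\label{block}
Let $K\ge2$ and $\delta>0$. There are finitely many slow functions $h_\alpha:\M\to[0,1]$, with disjoint supports, and real numbers $\phi_\alpha$, with the following properties. The index set does not depend on $n$, and $\rho(\cdot,o)$ stays in a fixed compact subset of $(0,\pi)$ on the supports. If
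\[
h=\sum_\alpha h_\alpha,\qquad v=\sum_\alpha h_\alpha F\big(n\rho(\cdot,o)+\phi_\alpha\big),\qquad I=\int h\,d\mu,
\]
then $\liminf I>0$ and, for large $n$ and all $r\in\cR$,
\[
\int\sqrt v\,d\mu\le C\frac{\log K}{\sqrt K}\,I,\qquad\|\cS_r(v-h)\|^2\le CK^2\delta I,
\]
with an absolute constant $C$.
\end{proposition}

\begin{proof}
By a \emph{bump} we mean a nonzero smooth function with values in $[0,1]$ that equals $1$ on at least half, in measure, of its support. The choices in the first three steps do not depend on $n$.

\emph{Step 1: positions.} The group $\Gamma/2\pi\Z$ is finitely generated and abelian. So it has a finite nonempty subset $\mathcal F$ with $\#((\mathcal F+2r)\triangle\mathcal F)\le\delta\,\#\mathcal F$ for all $r\in\cR$, namely the product of its torsion subgroup with a large box.

The meromorphic functions $t_0\mapsto\cot((t_0+g)/2)$, $g\in\mathcal F$, have disjoint sets of poles, so they are linearly independent. Hence, for all but countably many real $t_0$, the set $t_0+\mathcal F$ is represented by a set $\Theta\subset(-\pi,\pi)\setminus\{0\}$ for which the numbers $\cot(t/2)$, $t\in\Theta$, are linearly independent over $\mathbb Q$. Fix such a $t_0$.

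\emph{Step 2: phases and amplitudes.} For $t\in\Theta$ define $z_t\in\{\pm1,\pm i\}$ by
\begin{equation}\label{zt}
z_t\,\chi(t-t_0)=1\quad\text{if }t>0,\qquad z_t\,e^{2i\kappa}\chi(t-t_0)=1\quad\text{if }t<0.
\end{equation}
Fix a large number $Q$. Lemma \ref{talbot}, with $z=z_t$ and $Y=Q/A(|t|)$, provides $Q_t$, $\tau_t$ and $\phi_{t,l}$ with $Q\le Q_tA(|t|)\le2Q$. Let $f$ be a $1$-periodic bump supported, modulo $1$, in an interval of length less than $1/\max_tQ_t$.

\emph{Step 3: localization.} By \eqref{cot},
\[
\frac{H(t,\omega_0;\lambda\xi_0)}{4\pi}=\frac{\lambda^2\cot(t/2)}{8\pi}.
\]
By Kronecker's theorem, we can choose $\lambda>0$ so that these numbers are as close as we wish to $\tau_t$ modulo $K!$, simultaneously for all $t\in\Theta$. The function $\cT$ is uniformly continuous and $1$-periodic in $\tau$. So we can choose $\xi=\lambda\xi_0$, and then a bump $w_0$ on $\R$ supported near $0$ and a bump $\psi$ on $\Sigma$ supported near $\omega_0$, such that
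\begin{equation}\label{freeze}
\Big|\cT\Big(s,\frac{H(\theta,\omega;\xi)}{4\pi k}\Big)-\cT\Big(s,\frac{\tau_t}k\Big)\Big|\le\sqrt\delta\,\|f\|
\end{equation}
for all $s\in\R$, $k\le K$, $t\in\Theta$, $\theta\in t+\supp w_0$ and $\omega\in\supp\psi$.

We take the supports so small that the following also hold. The set $\supp\psi$ is disjoint from $-\supp\psi$. The sets $t+\supp w_0$, $t\in\Theta$, lie in $(-\pi,\pi)\setminus\{0\}$, and on them $1/2\le A(|\theta|)/A(|t|)\le2$. The translates of $\supp w_0$ by distinct elements of $\Theta+2\pi\Z-(\{0\}\cup2\cR)$ are disjoint. Put
\[
w(\theta)=\sum_{t\in\Theta+2\pi\Z}\chi(t-t_0)\,w_0(\theta-t).
\]
By \eqref{char}, $w(\theta+2\pi)=e^{2\pi i\gamma}w(\theta)$. Moreover, $w(\theta+2r)$ is $e^{2i\kappa}$ times the same sum with $\Theta$ replaced by $\Theta-2r$. The choice of $\mathcal F$ therefore gives
\begin{equation}\label{folner}
\|w(\cdot+2r)-e^{2i\kappa}w\|^2\le\delta\|w\|^2.
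\end{equation}

\emph{Step 4: the functions.} The map $(\theta,\omega)\mapsto\exp_o\theta\omega$ is injective on $\{0<|\theta|<\pi\}\times\supp\psi$. In these coordinates, with $s=-\sqrt n\,\omega\cdot\xi/2\pi$, define for $t\in\Theta$ and $0\le l<Q_t$
\[
h_{t,l}=\Big(\frac Q{2Q_tA(|\theta|)}\Big)^{1/2}w_0(\theta-t)\,\psi(\omega)\,f(s-l/Q_t),
\]
and extend by zero. These functions are slow, take values in $[0,1]$ and have disjoint supports. Put $v=\sum h_{t,l}F(n\theta+\phi_{t,l})$. This has the required form, since $F$ is even and $\rho(\cdot,o)=|\theta|$.

Let $\Lambda=Q\|w\|^2\|\psi\|^2\|f\|^2$. As $n\to\infty$, the variables $s$ modulo $1$ and $n\theta$ modulo $2\pi$ become equidistributed. Hence $I\ge\int h^2\,d\mu\to\Lambda/2$. Next, $\sqrt v\le\sqrt{F(n\theta+\phi_{t,l})}$ on the support of $h_{t,l}$, and the support of a bump has measure at most twice its squared norm. So
\begin{align*}
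\limsup\int\sqrt v\,d\mu&\le\sum_{t\in\Theta}2Q_tA(|t|)\cdot8\|w_0\|^2\|\psi\|^2\|f\|^2\cdot\frac1{2\pi}\int_0^{2\pi}\sqrt F\\
&\le C\Lambda K^{-1/2}\log K.
\end{align*}

Finally, for $1\le k\le K$ let $u_k=\sum h_{t,l}e^{ik(n\theta+\phi_{t,l})}$. In the definition of $\sqrt{Q/2}\,\cW_kw$, replace $H/4\pi$ by $\tau_t$ on each set $t+\supp w_0$. By Lemma \ref{talbot} and \eqref{zt}, the factors coming from $T$, from $w$ and from the Gauss sum cancel, and the result is exactly $u_k$. Thus \eqref{freeze} gives
\[
\|u_k-\sqrt{Q/2}\,\cW_kw\|\le\sqrt{\delta\Lambda}.
\]
By Lemma \ref{packet} and \eqref{folner}, $\|\cS_ru_k\|\le2\sqrt{\delta\Lambda}$ for large $n$. Since $v-h=2\operatorname{Re}\sum_{k=1}^K\widehat F(k)u_k$, we get $\|\cS_r(v-h)\|\le4K\sqrt{\delta\Lambda}$. As $\Lambda\le3I$ for large $n$, the proof is complete.
\end{proof}

It remains to spread copies of this block evenly over $\M$.

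\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $B$ be a large integer. In this proof $C$ depends only on $\M$ and $\cR$. Put
\[
K=B^2,\qquad\varepsilon=B^{-1/4},\qquad\delta=K^{-2d-5},
\]
and take $h,v,I$ from Proposition \ref{block}. The integer $L=\lceil B/I\rceil$ is bounded as $n\to\infty$, and $B\le LI\le2B$. Let $g_1,\dots,g_L$ be independent random isometries with Haar distribution, and set
\[
Y=\frac1{LI}\sum_{l=1}^Lh\circ g_l,\qquad V=\frac1{LI}\sum_{l=1}^Lv\circ g_l,\qquad U=V-Y.
\]
Then $V\ge0$ and $|U|\le KY$. For any choice of the $g_l$,
\begin{equation}\label{V}
\int\sqrt V\,d\mu\le\frac L{\sqrt{LI}}\int\sqrt v\,d\mu\le CB^{-1/2}\log B.
\end{equation}

For each $x$, $LI\,Y(x)$ is a sum of independent variables with values in $[0,1]$, and its mean is $LI\ge B$. By Chernoff's inequality, the probability that $|Y(x)-1|>y$ is at most $2\exp(-B\min(y,y^2)/3)$. Integrating,
\begin{equation}\label{tail}
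\mathbb E\int_{|Y-1|>\varepsilon}(1+Y^2)\,d\mu\le Ce^{-\sqrt B/3}.
\end{equation}
The function $v-h$ is a sum of waves, so its integral is $o(1)$ by Lemma \ref{wave}. Hence the expectation of $(\cS_r(v-h))\circ g_l$ is a constant of size $o(1)$. By independence, for large $n$,
\begin{equation}\label{orth}
\mathbb E\sum_r\|\cS_rU\|^2\le\frac L{(LI)^2}\sum_r\|\cS_r(v-h)\|^2+o(1)\le CK^2\delta.
\end{equation}
By Markov's inequality we can fix, for each large $n$, isometries for which \eqref{tail} and \eqref{orth} hold without the expectations.

Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1+\varepsilon]$ and to $0$ on $[1+2\varepsilon,\infty)$. Define
\begin{equation}\label{sigma}
\widetilde\sigma=1+\frac{\zeta(Y)U}{1+2\varepsilon}=\Big(1-\frac{\zeta(Y)Y}{1+2\varepsilon}\Big)+\frac{\zeta(Y)V}{1+2\varepsilon}.
\end{equation}
Both terms on the right are nonnegative. Since $\zeta(Y)$ is slow, $\zeta(Y)U$ is a sum of boundedly many waves. So $\int\widetilde\sigma\,d\mu=1+O(n^{-j})$ for every $j$. Let $\sigma=\widetilde\sigma/\int\widetilde\sigma\,d\mu$. For large $n$, this probability density has three properties.

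First, the first term on the right of \eqref{sigma} is at most $1$, and at most $3\varepsilon$ where $|Y-1|\le\varepsilon$. By \eqref{V} and \eqref{tail},
\[
\int\sqrt\sigma\,d\mu\le CB^{-1/8}.
\]

Second, derivatives that fall on slow factors contribute $O(\sqrt n)$. Since $|F'|\le K^2$ and $\zeta(Y)Y\le1+2\varepsilon$, we get
\[
|\nabla\sigma|\le2K^2n.
\]

Third, $\|(1-\zeta(Y))U\|^2\le CK^2e^{-\sqrt B/3}$ by \eqref{tail}. Together with \eqref{orth} and Lemma \ref{wave}, this gives, for $B$ large,
\[
\sum_r\|D_r^\sigma\|^2=\sum_r\|\mathcal B_r(\sigma-1)\|^2\le CK^2\big(\delta+e^{-\sqrt B/3}\big)n^{-d-1}\le CK^{-2d-3}n^{-d-1}.
\]

For a sphere, we carry out the construction on $P^d(\R)$ with the radii $\cR'$, and lift $\sigma$ to an even density. (Nothing changes if $\cR'$ is empty.) By Lemma \ref{sphere} the three properties persist, with the gradient bound $4K^2n$.

Given a large $N$, let $n$ be the largest element of $\mathcal N$ with $4K^2n\le N^{1/d}$. Then $n\ge N^{1/d}/(8K^2)$, so that $\sum_r\|D_r^\sigma\|^2\le CK^{-1}N^{-1-1/d}$. Lemma \ref{sparse} applies with $\eta=CB^{-1/16}$, and Lemma \ref{sample} provides $N$ points with equal weights such that
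\[
\sum_r\|D_r\|^2\le C\big(B^{-2}+B^{-\frac1{16d}}\big)N^{-1-\frac1d}.
\]
This holds for all $N\ge N_0(B)$, and $B$ is arbitrarily large.
\end{proof}

\section{Rational radii in dimension $1$ modulo $4$}\label{s5}

In this case $\chi$ is trivial, no phase has to be cancelled, and equally spaced geodesic spheres can replace the building block.

\begin{proof}[Proof of Theorem \ref{power}]
We work on $P^d(\R)$. For $S^d$, use the radii $\cR'$ and lift the measure $\sigma$ constructed below. We may assume that $N$ is large and $\varepsilon$ is small. Now $\gamma$ is an integer and $\kappa=\gamma\pi$.

Choose $q$ with $\cR\subset(\pi/q)\Z$. Let $w\ge0$ be smooth, even and $2\pi/q$-periodic, and let it vanish near $(\pi/q)\Z$. Writing $\rho=\rho(\cdot,y)$, put $h_y=w(\rho)A(\rho)^{-1/2}$, with $w$ normalized so that $\int h_y\,d\mu=1$. For a large multiple $n$ of $q$, define the distribution
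\[
\nu_y=h_y+\sum_{k\ge1}u_k,\qquad u_k=2h_y\cos(kn\rho).
\]
By Poisson summation, $\nu_y$ is a positive measure carried by the geodesic spheres on which $\rho\in(2\pi/n)\Z$.

The function $u_k$ is zonal about $y$. By \eqref{asy}, for $m\ge1$ the norm of its component in $\cH_m$ is
\[
c\,\Big|\int_0^\pi w(\theta)\cos(kn\theta)\cos(M\theta)\,d\theta\Big|+O(1/m),
\]
uniformly in $k$ and $n$. The integral vanishes unless $q\mid M$, and in that case $\sin(Mr-\kappa)=0$ for all $r\in\cR$. By \eqref{ball}, the component of $\mathcal B_ru_k$ in $\cH_m$ therefore has norm $O(m^{-(d+3)/2})$ for every $m\ge1$.

Moreover, $\|(\Delta+k^2n^2)^ju_k\|\le C_j(kn)^j$ for all $j$. So the components of $u_k$ with $|M-kn|>(kn)^\varepsilon$ have total norm $O((kn)^{-j})$ for all $j$. Hence $\|\mathcal B_ru_k\|\le C(kn)^{-(d+3)/2+\varepsilon}$. Summing over $k$,
\[
\|\mathcal B_r(\nu_y-h_y)\|\le Cn^{-\frac{d+3}2+\varepsilon},\qquad\nu_y(\M)=1+O(n^{-j})\quad\text{for all }j.
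\]

By Carath\'eodory's theorem there is a cubature formula, with positive weights $c_l$ and at most $Cn^{d\varepsilon}$ nodes $y_l$, that is exact on $\bigoplus_{m\le n^\varepsilon}\cH_m$. As $h_y(x)$ is smooth in $(x,y)$ and symmetric, $\sum c_lh_{y_l}=1+O(n^{-j})$ uniformly, for all $j$. Let $\sigma$ be the normalization of $\sum c_l\nu_{y_l}$. Then $\sum_r\|D_r^\sigma\|^2\le Cn^{-d-3+2\varepsilon}$.

The measure $\sigma$ is carried by at most $Cn^{1+d\varepsilon}$ geodesic spheres. For every $j\ge1$, their union can be covered by $j$ balls of radius $C(n^{1+d\varepsilon}/j)^{1/(d-1)}$. By \eqref{greedy} and Lemma \ref{sample}, there are $N$ points with
\[
\sum_r\|D_r\|^2\le Cn^{-d-3+2\varepsilon}+\frac CN\Big(\frac{n^{1+d\varepsilon}}N\Big)^{\frac1{d-1}}.
\]
Take $n$ comparable to $N^{d/(d^2+2d-2)}$ and rename $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{Sums of distances between points on a sphere: an application of the theory of irregularities of distribution to discrete geometry}, Mathematika \textbf{31} (1984), 33--41.

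\bibitem{BK} M. V. Berry and S. Klein, \emph{Integer, fractional and fractal Talbot effects}, J. Modern Optics \textbf{43} (1996), 2139--2164.

\bibitem{Besse} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{BMS} D. Bilyk, M. Mastrianni and S. Steinerberger, \emph{Single radius spherical cap discrepancy via gegenbadly approximable numbers}, arXiv:2308.00694.

\bibitem{BCCGT} L. Brandolini, W. W. L. Chen, L. Colzani, G. Gigante and G. Travaglini, \emph{Discrepancy and numerical integration on metric measure spaces}, J. Geom. Anal. \textbf{29} (2019), 328--369.

\bibitem{BGG2} L. Brandolini, B. Gariboldi and G. Gigante, \emph{On a sharp lemma of Cassels and Montgomery on manifolds}, Math. Ann. \textbf{379} (2021), 1807--1834.

\bibitem{BGG} L. Brandolini, B. Gariboldi and G. Gigante, \emph{Irregularities of distribution on two point homogeneous spaces}, arXiv preprint, July 2022; published in 2025. The numbering cited is that of the preprint.

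\bibitem{BGGM} L. Brandolini, B. Gariboldi, G. Gigante and A. Monguzzi, \emph{Single radius spherical cap discrepancy on compact two-point homogeneous spaces}, Math. Z. \textbf{308} (2024), Paper No. 52.

\bibitem{Mon} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series 84, Amer. Math. Soc., 1994.

\bibitem{PS} L. Parnovski and A. V. Sobolev, \emph{On the Bethe--Sommerfeld conjecture for the polyharmonic operator}, Duke Math. J. \textbf{107} (2001), 209--238.

\bibitem{Skr} M. M. Skriganov, \emph{Point distributions in two-point homogeneous spaces}, Mathematika \textbf{65} (2019), 557--587.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Wang} H.-C. Wang, \emph{Two-point homogeneous spaces}, Ann. of Math. (2) \textbf{55} (1952), 177--191.

\end{thebibliography}
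\end{document}
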